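\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\eps{\epsilon}
\def\qed{\hspace*{\fill}\rule{2mm}{2mm}\medskip}
\def\proof{\noindent{\bf Proof: }}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\begin{document}
\title{Weighted Self-Intersection Times, and\\
Random Walk in an Arbitrary Stationary Gaussian Scenery.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{S_s,s\ge0\}$ be the simple random walk on $\Z^d$, $d\ge1$, and let $\eta$ be an independent centered stationary Gaussian field, with no assumption on its covariance. We determine the level that $X_t=\int_0^t\eta(S_s)ds$ exceeds with annealed probability $e^{-p}$, as $p\to\infty$, uniformly in $t$ and in the covariance. It is the larger of a Gaussian term and a variational term. This holds up to a factor $1+o(1)$ when one term dominates, and always up to a factor $1+\sqrt3+o(1)$. We deduce the phase diagram, with exact constants, for power-law spectra of every exponent in $d\ge3$. We also obtain variational bounds for subgaussian sceneries without any mixing condition. The main step is a finite-time Donsker--Varadhan bound for the local times in an arbitrary translation invariant Hilbert norm.
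\end{abstract}

\section{Introduction.}
A tracer in a random shear flow diffuses across the streamlines and is carried along them. Let $\eta(z)$ be the velocity of the streamline labelled by $z\in\Z^d$. Let the transverse motion be the continuous time simple random walk $\{S_s,s\ge0\}$, with jump rate one, generator $\Delta$, and law $\P_z$ when started from $z$. The longitudinal displacement is the Random Walk in Random Scenery (RWRS) of \cite{KS,MM},
\[
X_t=\int_0^t\eta(S_s)\,ds=\langle\eta,l_t\rangle,\qquad l_t(z)=\int_0^t{\bf 1}\{S_s=z\}\,ds,
\]
where $\langle f,g\rangle=\sum_z f(z)g(z)$. We write $P$ for the joint law of the walk started from $0$ and of the independent scenery.

Asselah \& Castell \cite{AC} found the exponent $\zeta$ in $P(X_t>t^\beta)\approx\exp(-t^\zeta)$ for i.i.d.\ velocities in $d\ge5$. The velocity fields used to model turbulent transport are correlated, often over long distances and with oscillating signs \cite{AM}. Our aim is to treat all stationary Gaussian sceneries at once.

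Let $\mu$ be any nonzero finite symmetric measure on the torus $[-\pi,\pi]^d$. Put $K(z)=\int e^{i\xi\cdot z}\mu(d\xi)$ and, for $w\in\ell^1(\Z^d)$,
\[
\|w\|^2=\sum_{z,z'}w(z)K(z-z')w(z')=\int|\hat w|^2d\mu,\qquad \hat w(\xi)=\sum_z e^{i\xi\cdot z}w(z).
\]
If $\eta$ is centered Gaussian with covariance $K$, then $\|w\|^2$ is the variance of $\langle\eta,w\rangle$. A {\it profile} is a nonnegative $v\in\ell^1(\Z^d)$. Its mass and its Donsker--Varadhan cost \cite{DV} are
\[
|v|=\sum_z v(z),\qquad I(v)={\cal E}(\sqrt v),\quad\text{where}\quad{\cal E}(f)=\langle f,-\Delta f\rangle .
\]
The function $I$ is convex and homogeneous of degree one. Finally, $\psi(\xi)=1-\frac1d\sum_j\cos\xi_j$ is the symbol of $-\Delta$.

Two scenarios of probability $e^{-p}$ produce a large displacement.
\begin{itemize}
\item {\bf The walk is left free.} The scenery makes a Gaussian deviation along the path. Discarding correlations over times longer than $t/p$, the level reached is
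\[
G=\sqrt{2p}\,\sigma,\qquad\text{where}\qquad\sigma^2=2t\int\frac{\mu(d\xi)}{\psi(\xi)+p/t}.
\]
\item {\bf The walk follows a profile.} It pays $I(v)$ to have local times resembling $v$, and the scenery spends the rest on making $\langle\eta,v\rangle$ large. The level reached is
\[
F=\sup\Big\{\sqrt{2(p-I(v))}\;\|v\|:\ |v|\le t,\ I(v)\le p\Big\}.
\]
\end{itemize}
Our main result says that these two scenarios suffice, whatever the covariance.

\begin{theo}\label{main} Gaussian sceneries.
For $d\ge1$ and $\eps\in(0,1)$ there is $p_0=p_0(d,\eps)$ with the following property. For every nonzero centered stationary Gaussian scenery, every $t>0$ and every $p\ge p_0$,
\[
P\Big(X_t\ge(1-\eps)\max(F,G)\Big)\ \ge\ e^{-p}\ \ge\
P\Big(X_t\ge(1+\eps)\big(F+\sqrt{G^2+2FG}\,\big)\Big).
\]
\end{theo}

The ratio of $F+\sqrt{G^2+2FG}$ to $\max(F,G)$ is at most $1+\sqrt3$, and it tends to one when $F/G\to0$ or $F/G\to\infty$. The measure $\mu$ may be singular or anisotropic, and it may depend on $t$. No relation between $p$ and $t$ is imposed.

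Explicit asymptotics now come from deterministic computations. Suppose that $d\ge3$ and that
\begin{equation}\label{power}
\mu(d\xi)=\varphi(\xi)|\xi|^{a-d}d\xi,\qquad a>0,\quad\varphi\text{ bounded},\quad\lim_{\xi\to0}\varphi(\xi)=\varphi_0>0 .
\end{equation}
An i.i.d.\ scenery has $a=d$, and the Gaussian free field has $a=d-2$. Define
\[
x_t=\begin{cases}t^{1-a/4}&a<2,\\ \sqrt t\log t&a=2,\\ t^{1-1/a}&2<a<4,\\ t^{3/4}&a\ge4,\end{cases}
\qquad\qquad \chi=\inf_{v\ne0}\frac{I(v)}{\|v\|},
\]
\[
\Gamma=\varphi_0\sup\Big\{\int_{\R^d}\big|\widehat{g^2}(\xi)\big|^2|\xi|^{a-d}d\xi:\ g\in H^1(\R^d),\ \|g\|_2\le1,\ \|\nabla g\|_2^2\le2d\Big\}.
\]

\begin{coro}\label{diagram} Phase diagram.
For a Gaussian scenery satisfying (\ref{power}), the following holds as $t\to\infty$.
\begin{enumerate}
\item If $\sqrt{{\rm Var}X_t}\ll x\ll x_t$, then $-\log P(X_t\ge x)\sim x^2/(2{\rm Var}X_t)$.
\item If $a\ge4$ and $x_t\ll x\ll t^{3/2}$, then $\chi>0$ and $-\log P(X_t\ge x)\sim\frac32(\chi x)^{2/3}$.
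\item If $a<4$ and $x_t\ll x\ll t^{3/2}$, then $\Gamma<\infty$ and
\[
-\log P(X_t\ge x)\sim\frac{a+2}{a}\Big(\frac{a\,x^2}{4\Gamma\,t^{2-a/2}}\Big)^{2/(a+2)}.
\]
\end{enumerate}
\end{coro}

The three exponents are thus $\zeta=2\beta-1$, $\zeta=2\beta/3$ and $\zeta=(4\beta-4+a)/(a+2)$. The first two are those of Regions I and II of \cite{AC} for Gaussian tails. For the free field, the third gives way to the second in dimension $6$.

The closest earlier results are the following.
\begin{itemize}
\item Correlated Gaussian shear flows were studied by Castell \& Pradeilles \cite{CP} and Castell \cite{C04}, under conditions on the covariance, for displacements between $t$ and $t^{3/2}$.
\item For i.i.d.\ sceneries, exact constants appear in \cite{GKS,FMW,A}. The corresponding tails of self-intersection local times are found in \cite{A,C10,L,CLM}. The survey \cite{K} describes the methods.
\item For the kernels $|z|^{-a}$ and Brownian motion, tails of the self-interaction are given by Bass, Chen \& Rosen \cite{BCR} for $a<2$, and by Chen \& Rosen \cite{CR} for $a<3$ after renormalization. These kernels are positive and homogeneous. The Coulomb kernel is also reached by the compactification of Mukherjee \& Varadhan \cite{MV}.
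\item Brydges, van der Hofstad \& K\"onig \cite{BHK} proved a finite-time Donsker--Varadhan bound, with an error that grows with the number of available sites.
\end{itemize}
We know of no earlier result at all scales for a general covariance.

Our method also applies beyond Gaussian fields. For $u\in[0,1]$ let
\[
R_u=\sup\{\|v\|:\ |v|\le t,\ I(v)\le up\},\qquad R=R_1,\qquad
\bar\sigma^2=\sigma^2+\sigma R\,\frac{(\log p)^2}{\sqrt p}.
\]
We check in Section \ref{tech} that $\bar\sigma\le C\sigma\log p$. A profile is called {\it local} if it has mass $t$ and is supported in
\[
B=[-\rho,\rho]^d\cap\Z^d,\qquad\rho=p^{-1/3}\sqrt t .
\]
This box is much larger than $\sqrt{t/p}$, the radius within which a cost $p$ can confine the walk up to time $t$. Let
\[
{\cal J}(x)=\inf_{|v|\le t}\big\{I(v)-\log P(\langle\eta,v\rangle\ge x)\big\},
\]
and let ${\cal J}_{\rm loc}(x)$ be the same infimum over local profiles.

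\begin{theo}\label{subg} Subgaussian sceneries.
For $\eps\in(0,1)$ there is $C=C(d,\eps)$ with the following property. Let $\eta$ be any stationary scenery such that $E e^{\langle\eta,w\rangle}\le e^{\|w\|^2/2}$ for all $w\in\ell^1$. Let $t>0$, $p\ge C$ and $x\ge C\sqrt p\,\bar\sigma$.
\begin{enumerate}
\item If ${\cal J}(x)\ge p$, then $P(X_t\ge(1+\eps)x)\le e^{-(1-\eps)p}$.
\item If ${\cal J}_{\rm loc}(x)<p$, then $P(X_t\ge(1-\eps)x)\ge e^{-(1+\eps)p}$.
\end{enumerate}
\end{theo}

\begin{rem}
{\rm Two questions are left open. We do not identify the exact constant in Theorem \ref{main} when $F$ and $G$ are of the same order. For non-Gaussian sceneries, we do not prove that ${\cal J}$ and ${\cal J}_{\rm loc}$ are asymptotically equal.}
\end{rem}

Behind Theorem \ref{main} lies the {\it weighted self-intersection local time} (SILT)
\[
\|l_t\|^2=\int_0^t\!\!\int_0^tK(S_s-S_{s'})\,ds\,ds',
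\]
which is the variance of $X_t$ given the walk.

\begin{prop}\label{silt}
For $\eps\in(0,1)$, $p\ge p_0(d,\eps)$, $u\in[\eps,1]$, and all $\mu$ and $t$,
\[
\P_0\Big(\|l_t\|\ge(1-\eps)\max(\sigma,R_u)\Big)\ge e^{-up}\ge
\P_0\Big(\|l_t\|\ge(1+\eps)\big(R_u+\sqrt{\sigma^2+2\sigma R_u}\,\big)\Big).
\]
\end{prop}

All our upper bounds come from the next statement. It places $l_t$ close to a level set of $I$, with no compactness assumption and no scaling limit.

\begin{theo}\label{dv}
Let $\eps\in(0,1)$, $p\ge p_0(d,\eps)$ and $u\in[0,1]$. Let $\mu$ and $t$ be arbitrary, and $D^2\ge\eps\bar\sigma^2$. With probability at least $1-e^{-up}$, there is a profile $v$ such that $|v|\le(1+\eps)t$ and
\begin{equation}\label{dv.eq}
\frac{I(v)}{p}+\frac{\|l_t-v\|^2}{D^2}\ \le\ u+\eps+\frac{\bar\sigma^2}{D^2}.
\end{equation}
\end{theo}

Here is the idea of the proof. The infimum over $v$ of the left side of (\ref{dv.eq}) is a smooth convex function of $l_t$. Its gradient is a potential whose Schr\"odinger operator has a controlled spectrum. We cut the path into about $p$ pieces, and use on each piece the Feynman--Kac supermartingale of the current gradient. The second order Taylor terms add up to $\sigma^2$. Each change of potential also creates a boundary term, which could be as large as $\log p$. The main point is that this term is a convex function of the potential, bounded on a ball of radius of order $p/(\sigma+R)$. It is therefore Lipschitz, and the boundary terms almost telescope.

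Following the gradient of a regularized functional is an idea from online learning; see \cite{EKM} for Markovian problems and \cite{RS} for its link with tail bounds. For the lower bounds, we use the Fourier rearrangement $\hat f\mapsto|\hat f|$, as in the study of ground states \cite{LS}. It stands in for periodization, which needs a positive kernel.

Section \ref{tech} contains rough estimates on the walk and on Feynman--Kac semigroups. Theorem \ref{dv} and Proposition \ref{silt} are proved in Section \ref{siltsec}. The upper and lower bounds of Theorems \ref{main} and \ref{subg} are derived in Sections \ref{upper} and \ref{lower}, and Corollary \ref{diagram} in Section \ref{powersec}.

\section{Technical Lemmas.}\label{tech}
Until Section \ref{powersec}, constants $c,C$ depend only on $d$, unless a subscript indicates otherwise. We always take $p$ large, depending only on $d$ and on the small parameters in use. We write $\kappa=p/t$.

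By homogeneity, for every profile $v$ and $0<u\le u'\le1$,
\begin{equation}\label{homog}
\|v\|\le R_u\max\Big(\frac{|v|}t,\frac{I(v)}{up}\Big),\qquad R_u\le R_{u'}\le\frac{u'}uR_u .
\end{equation}
Also,
\begin{equation}\label{FR}
F=\sup_{0\le u\le1}\sqrt{2(1-u)p}\,R_u\ \ge\ \tfrac12\sqrt p\,R .
\end{equation}
Let $\nabla_j$ denote the discrete derivatives. If $|v|\le t$ and $I(v)\le p$, the Cauchy--Schwarz inequality gives $|1-e^{i\xi_j}||\hat v(\xi)|\le\|\nabla_jv\|_1\le C\sqrt{tp}$. Together with $|\hat v|\le t$, this yields $|\hat v|^2\le Ctp/(\psi+\kappa)$, a lattice form of the bound of Lieb \& Yamazaki \cite{LY}. Hence $R\le C\sqrt p\,\sigma$ and $\bar\sigma\le C\sigma\log p$.

\subsection{Rough estimates for the local times}
With $y=\tau\psi(\xi)$, we have $\E_0|\hat l_\tau(\xi)|^2=2\tau^2(y-1+e^{-y})/y^2$. This increases with $\tau$, and lies between $2\tau^2/(y+2)$ and $2\tau^2/(y+1)$. In particular,
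\begin{equation}\label{second}
\E_0\|l_t\|^2\ge\sigma^2,\qquad\text{and}\qquad\E_0\|l_\tau\|^2\le\frac\tau t\,\sigma^2\quad\text{for }\tau\le t/p .
\end{equation}
The next lemma is Khas'minskii's argument.

\begin{lemma}\label{khas}
Let $N_\tau=\sup_{s\le\tau}\|l_s\|$ and $b^2\ge\E_0\|l_\tau\|^2$. Then $\P_0(N_\tau\ge4kb)\le3^{-k}$ for every integer $k\ge0$, and $\E_0\,e^{N_\tau/(8b)}\le4$. Moreover, for every integer $n\ge1$ and $s\le nt/p$,
\begin{equation}\label{rough}
\P_0\big(\|l_s\|\ge40\,n\sigma/\sqrt p\big)\le e^{-3n}.
\end{equation}
\end{lemma}

\proof
For $s\le\tau$ we have $\P_0(\|l_s\|\ge2b)\le1/4$. Apply the strong Markov property when $\|l_s\|$ first reaches $4b$. As the norm is translation invariant,
\[
\tfrac34\,\P_0(N_\tau\ge4b)\le\P_0(\|l_\tau\|\ge2b)\le\tfrac14 .
\]
Since $s\mapsto\|l_s\|$ is continuous, iteration gives the first bound. The second follows from $\sum_{k\ge0}e^{(k+1)/2}3^{-k}\le4$. For (\ref{rough}), cut $[0,s]$ into $n$ equal intervals and take $b=\sigma/\sqrt p$. Chebyshev's inequality gives the bound $4^ne^{-5n}$.
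\qed

\subsection{Feynman--Kac estimates}
Let $H$ be the real Hilbert space obtained from $(\ell^1,\|\cdot\|)$ by quotient and completion, with inner product $(\cdot,\cdot)$. Each $V\in H$ defines a bounded potential $\tilde V(z)=(V,\delta_z)$, and $(V,l_s)=\int_0^s\tilde V(S_{s'})ds'$. Let
\[
T_sg(z)=\E_z\big[e^{(V,l_s)}g(S_s)\big],\qquad\lambda(V)=\sup_{|v|=1}\{(V,v)-I(v)\}.
\]
Then $\lambda(V)$ is the top of the spectrum of $\Delta+\tilde V$, and $T_s$ has norm $e^{s\lambda(V)}$ on $\ell^2$. The function $\lambda$ is convex and continuous, and $\lambda(0)=0$. By (\ref{homog}), applied to profiles of mass $t$,
\begin{equation}\label{ball}
\|V\|\le p/R\quad\Longrightarrow\quad\lambda(V)\le\kappa .
\end{equation}

\begin{lemma}\label{fk}
Let $\|V\|\le p^2/\sigma$ and $s_0=tp^{-6}$.
\begin{enumerate}
\item We have $\lambda(V)\le1/s_0$ and $\|T_{s_0}g\|_\infty\le C(s_0\vee1)^{-d/4}\|g\|_2$.
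\item Let $0\le\gamma\le p^2/t$ and $k=\gamma+1/t$. If $\lambda(V)\le\gamma$, then
\[
h_V(z):=\int_0^\infty ke^{-ks}\,T_s1(z)\,ds\qquad\text{satisfies}\qquad\sup_z|\log h_V(z)|\le C\log p .
\]
\end{enumerate}
\end{lemma}

\proof
By (\ref{second}), Lemma \ref{khas} applies at time $s_0$ with $b=\sigma p^{-3}$. It gives
\begin{equation}\label{kato}
\E_0\,e^{2\|V\|N_{s_0}}\le4 .
\end{equation}
Hence $\frac12\le T_s1\le2$ for $s\le s_0$. The kernel of $T_{s_0}$ is symmetric, so $e^{s_0\lambda(V)}\le2$. Also $|T_{s_0}g(z)|^2\le4\E_z[g(S_{s_0})^2]\le C(s_0\vee1)^{-d/2}\|g\|_2^2$. This proves point 1.

For $s\ge s_0$, let $A$ be the cube of center $z$ and radius $3(s/s_0)\sqrt{s_0\vee1}$. The exponential Chebyshev inequality with parameter $(s_0\vee1)^{-1/2}$ gives $\P_z(S_s\notin A)\le2d\,e^{-2s/s_0}$. By (\ref{kato}), $\E_ze^{2(V,l_s)}\le4^{1+s/s_0}$. So $T_s{\bf 1}_{A^c}(z)\le C$ by the Cauchy--Schwarz inequality. On the other hand, by point 1,
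\[
T_s{\bf 1}_A(z)\le C(s_0\vee1)^{-d/4}e^{\gamma s}|A|^{1/2}\le C(s/s_0)^{d/2}e^{\gamma s}.
\]
Therefore $h_V\le Ck\int_0^\infty e^{-s/t}(1+s/s_0)^{d/2}ds\le p^C$. Finally, $h_V\ge\frac12(1-e^{-ks_0})\ge cp^{-6}$.
\qed

\section{Estimates for the weighted SILT.}\label{siltsec}

\subsection{Proof of Theorem \ref{dv}}
Let $\delta=c\eps^3$ with $c$ small, and put
\[
\theta=\frac{2p}{D^2}\le\frac{2p}{\eps\sigma^2},\qquad\Lambda=\frac{3\kappa}{\eps^2}.
\]
For $w\in H$, define
\[
M(w)=\inf_v\Big\{I(v)+\Lambda(|v|-t)_++\frac\theta2\|w-v\|^2\Big\},
\]
the infimum being over all profiles. We prove that with probability at least $1-e^{-up}$,
\begin{equation}\label{goal}
M(l_t)<p\Big(u+\eps+\frac{\bar\sigma^2}{D^2}\Big).
\end{equation}
This is enough. Indeed, the right side is at most $3p/\eps$, so a near-minimizer $v$ satisfies both (\ref{dv.eq}) and $|v|\le(1+\eps)t$.

\medskip\noindent\underline{Step 1: duality}.
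The function $M$ is convex and $0\le M(w)\le\theta\|w\|^2/2$. It is thus continuous, and has a subgradient at every point. Its Legendre transform is
\[
M^*(W)=\frac{\|W\|^2}{2\theta}+\sup_{m\ge0}\big\{m\lambda(W)-\Lambda(m-t)_+\big\}.
\]
The supremum equals $t\lambda(W)_+$ if $\lambda(W)\le\Lambda$, and is infinite otherwise. For $\gamma\ge0$, set
\[
\Phi_\gamma(w)=\max\Big\{(W,w)-\frac{\|W\|^2}{2\theta}:\ W\in H,\ \lambda(W)\le\gamma\Big\}.
\]
Let ${\cal G}$ be the set of multiples of $\delta\kappa$ in $[0,\Lambda+\delta\kappa]$. Its size depends only on $\eps$ and $\delta$. Taking a subgradient $W$ of $M$ at $w$, and rounding $\lambda(W)_+$ up to ${\cal G}$, we get
\begin{equation}\label{dual}
M(w)\le\max_{\gamma\in{\cal G}}\{\Phi_\gamma(w)-\gamma t\}+\delta p .
\end{equation}
The gradient $\nabla\Phi_\gamma(w)$ is the projection of $\theta w$ on the closed convex set $\{\lambda\le\gamma\}$, which contains $0$. So $\nabla\Phi_\gamma$ is $\theta$-Lipschitz, $\Phi_\gamma$ and $\nabla\Phi_\gamma$ vanish at $0$, and
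\begin{equation}\label{taylor}
\Phi_\gamma(w+y)\le\Phi_\gamma(w)+(\nabla\Phi_\gamma(w),y)+\frac\theta2\|y\|^2 .
\end{equation}

\medskip\noindent\underline{Step 2: cutting the path}.
We use two large constants $A$ and $L$, depending only on $\delta$. Let $\tau=t/(Lp)$ and $b=\sigma/\sqrt{Lp}$, so that $b^2\ge\E_0\|l_\tau\|^2$ by (\ref{second}). Put $\tau_0=0$ and
\[
\tau_{i+1}=(\tau_i+\tau)\wedge\inf\{s\ge\tau_i:\ \|l_s-l_{\tau_i}\|=Ab\},\qquad Y_i=l_{\tau_{i+1}}-l_{\tau_i}.
\]
The pairs $(\tau_{i+1}-\tau_i,\|Y_i\|)$ are i.i.d., with values in $[0,\tau]\times[0,Ab]$. By Lemma \ref{khas}, we can fix $A\ge1$ such that $A^2\P_0(N_\tau\ge Ab)\le\delta$. Then $\E_0\tau_1\ge(1-\delta)\tau$ and $\E_0\|Y_0\|^2\le(1+\delta)b^2$.

Let $n=\lceil(1+3\delta)Lp\rceil$. By Hoeffding's inequality, each of the events
\[
\{\tau_n<t\}\qquad\text{and}\qquad\Big\{\sum_{i<n}\|Y_i\|^2>(1+2\delta)nb^2\Big\}
\]
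has probability at most $\exp(-c\delta^2Lp/A^4)$. We fix $L$ so that this is at most $e^{-2p}$.

We now replace each $\tau_i$ by $\tau_i\wedge t$, and redefine $Y_i$ accordingly. The sum of squares increases by at most $A^2b^2$. So, outside an event of probability $2e^{-2p}$,
\begin{equation}\label{good}
\tau_n=t\qquad\text{and}\qquad\sum_{i<n}\|Y_i\|^2\le(1+C\delta)\sigma^2 .
\end{equation}
We also have the deterministic bound
\begin{equation}\label{length}
\sum_{i<n}\|Y_i\|\le nAb\le C_\delta\sqrt p\,\sigma .
\end{equation}

\medskip\noindent\underline{Step 3: the boundary terms}.
Fix $\gamma\in{\cal G}$. Define $h_V$ as in Lemma \ref{fk}, with $k=\gamma+\delta\kappa+1/t$. By H\"older's inequality, $V\mapsto\log h_V(z)$ is convex. By Lemma \ref{fk}, its absolute value is at most $C\log p$ on
\[
{\cal C}=\{V:\ \|V\|\le p^2/\sigma,\ \lambda(V)\le\gamma+\delta\kappa\}.
\]
Let $V_i=(1-\delta)\nabla\Phi_\gamma(l_{\tau_i})$. By (\ref{length}), $\|\nabla\Phi_\gamma(l_{\tau_i})\|\le C_\delta\theta\sqrt p\,\sigma\le p^2/\sigma$. By (\ref{ball}) and the convexity of $\lambda$, the set ${\cal C}$ contains the ball of center $V_i$ and radius $r=\delta p/(\sigma+R)$. It follows that
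\begin{equation}\label{lip}
\log h_{V_{i+1}}(z)-\log h_{V_i}(z)\le\frac{C\log p}{r}\,\|V_{i+1}-V_i\|\le\frac{C\log p}r\,\theta\|Y_i\| .
\end{equation}
Indeed, if $\|V_{i+1}-V_i\|\le r$, use convexity on the segment of length $r$ which starts from $V_i$ and passes through $V_{i+1}$. Otherwise, use only that both potentials belong to ${\cal C}$. Summing (\ref{lip}) with the help of (\ref{length}), we obtain
\begin{equation}\label{boundary}
\sum_{i<n}\log\frac{h_{V_i}(S_{\tau_i})}{h_{V_i}(S_{\tau_{i+1}})}\ \le\ \omega:=C\log p+C_\delta\,\theta\sigma(\sigma+R)\frac{\log p}{\sqrt p}.
\end{equation}

\medskip\noindent\underline{Step 4: the supermartingale}.
For a fixed $V\in{\cal C}$ we have $e^{-ks}T_sh_V\le h_V$. So $e^{(V,l_s)-ks}h_V(S_s)$ is a positive supermartingale. Since $V_i$ is known at time $\tau_i$, successive conditioning gives
\[
\E_0\prod_{i<n}e^{(V_i,Y_i)-k(\tau_{i+1}-\tau_i)}\,\frac{h_{V_i}(S_{\tau_{i+1}})}{h_{V_i}(S_{\tau_i})}\le1 .
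\]
By Markov's inequality and (\ref{boundary}), outside an event of probability $e^{-(u+\delta)p}$,
\begin{equation}\label{markov}
\sum_{i<n}(V_i,Y_i)\le(u+\delta)p+kt+\omega .
\end{equation}
For large $p$, we have $|{\cal G}|e^{-(u+\delta)p}+2e^{-2p}\le e^{-up}$. So with probability at least $1-e^{-up}$, (\ref{good}) holds and (\ref{markov}) holds for all $\gamma\in{\cal G}$. On this event, (\ref{taylor}) yields
\[
\Phi_\gamma(l_t)\le\frac{(u+2\delta)p+\gamma t+1+\omega}{1-\delta}+(1+C\delta)\frac{p\sigma^2}{D^2}.
\]
We insert this in (\ref{dual}), and use $\gamma t\le4p/\eps^2$ and $\sigma^2/D^2\le1/\eps$. The result is
\[
\frac{M(l_t)}p\le u+\frac{C\delta}{\eps^2}+\frac{C\log p}p+\frac1{D^2}\Big(\sigma^2+C_\delta\,\sigma(\sigma+R)\frac{\log p}{\sqrt p}\Big).
\]
By the choice of $\delta$ and the definition of $\bar\sigma$, this implies (\ref{goal}) for large $p$.
\qed

\subsection{Proof of the upper bound of Proposition \ref{silt}}
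Apply Theorem \ref{dv} with a small $\delta$ in place of $\eps$, and with $D^2=y/u$, where $y=2\bar\sigma R_u+\delta\bar\sigma^2$. With probability at least $1-e^{-up}$ we get a profile $v$. Put $z=\|l_t-v\|$. Then
\[
\frac{|v|}t\le1+\delta,\qquad\frac{I(v)}{up}\le1+\frac\delta u+\frac{\bar\sigma^2-z^2}y .
\]
Since $y\ge2\bar\sigma R_u$, (\ref{homog}) gives $\|v\|\le(1+\delta/u)R_u+(\bar\sigma-z)_+$. Since $I(v)\ge0$, we also have $z^2\le\bar\sigma^2+(1+\delta/u)y$. Hence
\[
\|l_t\|\le\Big(1+\frac\delta u\Big)R_u+\max(z,\bar\sigma)\le\Big(1+\frac\delta u\Big)\Big(R_u+\sqrt{(1+\delta)\bar\sigma^2+2\bar\sigma R_u}\Big).
\]
Finally, $\bar\sigma\le\sigma+R_u(\log p)^2/(\eps\sqrt p)$ by (\ref{homog}). It remains to take $\delta$ small, and then $p$ large.
\qed

\subsection{Recentering a profile}
A profile may consist of islands too far apart for the walk to visit them all. The next lemma shows that such profiles bring no gain.

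\begin{lemma}\label{center}
If $|v|\le t$ and $I(v)\le p$, there is a local profile $v'$ such that
\[
I(v')\le I(v)+Cp^{5/6},\qquad\|v'\|\ge\|v\|-Cp^{-1/6}R .
\]
\end{lemma}

\proof
If $t\le p^{5/6}$, take $v'=t\delta_0$. Otherwise let $L=\lceil p^{-5/12}\sqrt t\,\rceil$, so that $t/L^2\le p^{5/6}$ and $L^2/\rho^2\le4p^{-1/6}$. We use the localization formula: if $\sum_i\phi_i^2=1$, then
\begin{equation}\label{ims}
\sum_i{\cal E}(\phi_if)={\cal E}(f)+\frac1{4d}\sum_z\sum_{z'\sim z}f(z)f(z')\sum_i\big(\phi_i(z)-\phi_i(z')\big)^2 .
\end{equation}
Let $\phi(z)=\prod_j\cos(\pi z_j/2L){\bf 1}\{|z_j|\le L\}$, and let $\phi_i$, $i\ge1$, be its translates by $L\Z^d$. Let $f_i$ be $\phi_i\sqrt v$, translated back to $[-L,L]^d$. Let $f_0$ be the multiple of $\phi$ with $\|f_0\|_2^2=t-|v|$. By (\ref{ims}),
\[
\sum_{i\ge0}\|f_i\|_2^2=t,\qquad\sum_{i\ge0}{\cal E}(f_i)\le I(v)+Cp^{5/6}.
\]
Define real functions $g_i\in\ell^2$ by $\hat g_i=|\hat f_i|$, and put $v_1=\sum_{i\ge0}g_i^2$. By Parseval's identity, $g_i$ has the same $\ell^2$ norm and energy as $f_i$. So $|v_1|=t$ and, by convexity, $I(v_1)\le I(v)+Cp^{5/6}$. The inequality $|\hat f_i|*|\hat f_i|\ge|\hat f_i*\hat f_i|$ gives $\hat v_1\ge|\hat v|$ everywhere. Hence $\|v_1\|\ge\|v\|$.

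It remains to cut $v_1$ off. Since $|\partial_j|\hat f_i||\le|\partial_j\hat f_i|$ almost everywhere,
\[
\|z_jg_i\|_2\le\|z_jf_i\|_2\le L\|f_i\|_2,\qquad
{\cal E}(z_jg_i)\le{\cal E}(z_jf_i)\le C\big(L^2{\cal E}(f_i)+\|f_i\|_2^2\big).
\]
Choose $C/\rho$-Lipschitz functions with $\phi_{\rm in}^2+\phi_{\rm out}^2=1$, where $\phi_{\rm in}$ is supported in $B$ and equals $1$ on $[-\rho/2,\rho/2]^d$. We can write $\phi_{\rm out}=\sum_jz_jm_j$, where $m_j=\phi_{\rm out}\,z_j/|z|^2$ is bounded by $C/\rho$ and is $C/\rho^2$-Lipschitz. It follows that
\[
\|\phi_{\rm out}g_i\|_2^2\le C\frac{L^2}{\rho^2}\|f_i\|_2^2,\qquad
{\cal E}(\phi_{\rm out}g_i)\le\frac C{\rho^2}\big(L^2{\cal E}(f_i)+\|f_i\|_2^2\big).
\]
So $\phi_{\rm out}^2v_1$ has mass at most $Cp^{-1/6}t$ and cost at most $Cp^{5/6}$. By (\ref{homog}), its norm is at most $Cp^{-1/6}R$. By (\ref{ims}), $I(\phi_{\rm in}^2v_1)\le I(v_1)+Cp^{2/3}$. We take for $v'$ the multiple of $\phi_{\rm in}^2v_1$ of mass $t$. The normalizing factor lies in $[1,1+Cp^{-1/6}]$.
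\qed

\subsection{Steering the walk}

\begin{lemma}\label{steer}
Let $\eps\in(0,\frac14)$ and $p\ge p_0(d,\eps)$. Let $v$ be a local profile with $I(v)\le p$. Let $W\in H\setminus\{0\}$ satisfy $y:=(W,v)\ge\eps\|W\|\sigma$. Then there is $z\in\Z^d$ such that
\[
\P_z\big((W,l_t)\ge(1-4\eps)y\big)\ge e^{-I(v)-\eps p}.
\]
\end{lemma}

\proof
If $t\le\eps p$, let the walk stay at a maximum of $\tilde W$ on $B$. So assume $t>\eps p$, in which case $\rho$ is large. We normalize $\|W\|=1$.

Let $\ell(\theta)$ be the top eigenvalue of $\Delta+\theta\tilde W$ on $B$, with Dirichlet boundary condition, and $f_\theta$ its positive normalized eigenfunction. The function $\ell$ is smooth and convex, and $\ell'(\theta)=(W,f_\theta^2)$. Testing with $v$ gives
\begin{equation}\label{test}
t\ell(\theta)\ge\theta y-I(v)\ge-p\qquad\text{for }\theta\ge0 .
\end{equation}
Lemma \ref{fk} shows that $t\ell(\theta)\le p^6$ for $|\theta|\le p^2/\sigma$. Together with $f_\theta\le e^{-s_0\ell(\theta)}T_{s_0}f_\theta$, it also gives
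\begin{equation}\label{supf}
\|f_\theta\|_\infty^2\le p^C/|B|\qquad\text{for }0\le\theta\le p^2/\sigma .
\end{equation}
The energy $e(\theta)=\theta\ell'(\theta)-\ell(\theta)$ is nondecreasing on $[0,\infty)$. We have $e(0)\ge c/\rho^2$ and $e(\theta)\le\ell(2\theta)-2\ell(\theta)$. Hence
\begin{equation}\label{erange}
1\le te(\theta)\le3p^6\qquad\text{for }0\le\theta\le p^2/(2\sigma).
\end{equation}

\medskip\noindent\underline{Step 1: choice of two tilts}.
Let $\theta_*$ maximize $(1-\eps)\theta y-t\ell(\theta)$ over $\theta\ge0$. The maximum is positive and equals $te(\theta_*)$. By (\ref{test}),
\[
te(\theta_*)\le I(v),\qquad\theta_*\le\frac p{\eps y}\le\frac p{\eps^2\sigma},\qquad t\ell'(\theta_*)\ge(1-\eps)y,
\]
with equality in the last bound if $\theta_*>0$. The derivative $\ell'$ may vary abruptly at $\theta_*$. We therefore share the time $T=t-\rho^2$ between two nearby tilts, at which it does not.

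Suppose $\theta_*>0$, and let $\delta=\eps^2/20$ and $w=\theta_*p^{-1/4}$. By (\ref{erange}) and the pigeonhole principle, there are $\theta_-\in[(1-\delta)\theta_*,\theta_*]$ and $\theta_+\in[\theta_*,(1+\delta)\theta_*]$ such that
\[
e(\theta_\pm+w)\le(1+\delta)e(\theta_\pm).
\]
Choose $t_\pm\ge0$ with $t_-+t_+=T$ and $\sum_\pm t_\pm\ell'(\theta_\pm)=T\ell'(\theta_*)$. By convexity,
\[
e(\theta_\pm)\le\theta_*\ell'(\theta_\pm)-\ell(\theta_*)+\delta\theta_*|\ell'(\theta_\pm)-\ell'(\theta_*)|.
\]
By (\ref{test}) and $\ell(0)\le0$, we also have $t\ell'(\theta_-)\ge-p/\theta_-$. Therefore
\[
\sum_\pm t_\pm e(\theta_\pm)\le Te(\theta_*)+2\delta\theta_*t_-\big(\ell'(\theta_*)-\ell'(\theta_-)\big)\le I(v)+\frac{6\delta p}\eps,
\]
and so
\begin{equation}\label{cost}
\sum_\pm t_\pm e(\theta_\pm+w)\le I(v)+\eps p/2 .
\end{equation}
If $\theta_*=0$, we take $\theta_\pm=0$ and $t_\pm=T/2$.

\medskip\noindent\underline{Step 2: the change of measure}.
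Write $f_\pm=f_{\theta_\pm}$. Consider two independent paths, of durations $t_\pm$, with densities
\[
f_\pm(S_0)\,e^{\theta_\pm A_\pm-t_\pm\ell(\theta_\pm)}f_\pm(S_{t_\pm})\,{\bf 1}\{\text{the path stays in }B\}
\]
with respect to $\sum_{z\in B}\P_z$. Here $A_\pm$ is the integral of $\tilde W$ along the path. These paths are stationary, with marginals $f_\pm^2$. Join the end of the first to the start of the second by a random walk bridge of duration $\rho^2$. Let $\Q$ be the law of the resulting path on $[0,t]$.

By the local limit theorem, $\P_z(S_{\rho^2}=z')\ge c/|B|$ for $z,z'\in B$. Let $\P_B$ be the law of the walk started uniformly in $B$. Using (\ref{supf}),
\begin{equation}\label{density}
\frac{d\Q}{d\P_B}\le p^C\exp\Big(\sum_\pm\big(\theta_\pm A_\pm-t_\pm\ell(\theta_\pm)\big)\Big).
\end{equation}
Likewise, given its starting point, the joining piece has density at most $p^C$ with respect to the free walk. Apply (\ref{rough}) with $n=\lceil p^{1/3}\rceil$. Outside an event of $\Q$-probability $e^{-p^{1/3}}$, the integral of $\tilde W$ along this piece has absolute value at most $80p^{-1/6}\sigma\le\eps y$.

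By the spectral theorem, for every real $s$,
\begin{equation}\label{mgf}
\E_\Q\,e^{sA_\pm}\le\exp\big(t_\pm(\ell(\theta_\pm+s)-\ell(\theta_\pm))\big).
\end{equation}
When $\theta_*>0$, take $s=w$. Outside an event of $\Q$-probability $2e^{-p^{1/4}}$, we get $A_\pm\le t_\pm\ell'(\theta_\pm+w)+p^{1/4}/w$ for both signs. Convexity gives $\theta\ell'(\theta+w)-\ell(\theta)\le e(\theta+w)$. So, outside this event, (\ref{cost}) and (\ref{density}) imply
\begin{equation}\label{density2}
\frac{d\Q}{d\P_B}\le p^C\exp\big(I(v)+\eps p/2+4\sqrt p\big).
\end{equation}
When $\theta_*=0$, (\ref{density2}) follows directly from (\ref{density}) and (\ref{test}).

Finally, $A=A_-+A_+$ has mean $T\ell'(\theta_*)\ge(1-2\eps)y$. Taking $s=1/\sigma$ and $s=-1/\sigma$ in (\ref{mgf}) gives $\E_\Q e^{|A_\pm|/\sigma}\le2e^{2p^6}$, whence $\E_\Q A^2\le Cp^{12}\sigma^2$. By Cantelli's inequality,
\[
\Q\big(A\ge(1-3\eps)y\big)\ge\frac{\eps^2y^2}{\eps^2y^2+\E_\Q A^2}\ge p^{-13}.
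\]
This is much larger than the probability of the two exceptional events. Thus, with $\Q$-probability at least $p^{-14}$, both $(W,l_t)\ge(1-4\eps)y$ and (\ref{density2}) hold. This gives the required bound under $\P_B$, and hence under some $\P_z$.
\qed

\subsection{Proof of the lower bound of Proposition \ref{silt}}
Lemma \ref{khas} gives $\E_0\|l_t\|^4\le C(\E_0\|l_t\|^2)^2$. By (\ref{second}) and the Paley--Zygmund inequality,
\[
\P_0\big(\|l_t\|\ge(1-\eps)\sigma\big)\ge c\eps^2\ge e^{-up}.
\]
So we may assume $R_u\ge\sigma$. Let $\delta=\eps/6$. By (\ref{homog}), there is $v$ with $|v|\le t$, $I(v)\le(1-\delta)up$ and $\|v\|\ge(1-2\delta)R_u$. As $R\le R_u/\eps$, Lemma \ref{center} provides a local profile $v'$ with
\[
I(v')\le(1-\delta/2)up,\qquad\|v'\|\ge(1-3\delta)R_u .
\]
Apply Lemma \ref{steer} to $v'$, with $W=v'/\|v'\|$ and with $\delta\eps/2$ in place of $\eps$. With $\P_z$-probability at least $e^{-up}$, we get $\|l_t\|\ge(W,l_t)\ge(1-\eps)R_u$. The law of $\|l_t\|$ does not depend on $z$.
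\qed

\section{Upper bounds for the RWRS.}\label{upper}
Throughout this section $\delta$ is small, $1/\delta$ is an integer, and $u$ runs over $\{\delta,2\delta,\dots,1\}$.

\medskip\noindent{\bf Gaussian sceneries.}
Let $r_u=(1+\delta)(R_u+\sqrt{\sigma^2+2\sigma R_u})$. By Proposition \ref{silt}, $\P_0(\|l_t\|>r_u)\le e^{-up}$. Put
\[
x=\max_u\sqrt{2(1-u+2\delta)p}\;r_u .
\]
Given the walk, $X_t$ is centered Gaussian with variance $\|l_t\|^2$. We split according to the first $u$, if any, for which $\|l_t\|\le r_u$. This gives
\[
P(X_t\ge x)\le\sum_ue^{-(u-\delta)p}e^{-(1-u+2\delta)p}+\tfrac12e^{-p}\le e^{-p}.
\]
By (\ref{FR}),
\[
\sqrt{2(1-u+2\delta)p}\,R_u\le(1+4\sqrt\delta)F,\qquad\sqrt{2(1-u+2\delta)p}\,\sigma\le(1+\delta)G .
\]
Hence $x\le(1+C\sqrt\delta)(F+\sqrt{G^2+2FG})$, which proves the upper bound of Theorem \ref{main}.

\medskip\noindent{\bf Subgaussian sceneries.}
Let $D^2=\bar\sigma^2/\delta$. Let ${\cal A}_u$ be the event that some profile $v$ satisfies
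\[
|v|\le(1+\delta)t,\qquad I(v)\le(u+2\delta)p,\qquad\|l_t-v\|^2\le2D^2 .
\]
By Theorem \ref{dv}, $\P_0({\cal A}_u^c)\le e^{-up}$. Fix a path in ${\cal A}_u$ and such a profile. The hypothesis ${\cal J}(x)\ge p$, applied to $v/(1+\delta)$, and the subgaussian bound give
\[
P\big(\langle\eta,v\rangle\ge(1+\delta)x\big)\le e^{-(1-u-2\delta)p},\qquad
P\big(\langle\eta,l_t-v\rangle\ge2\sqrt p\,D\big)\le e^{-p},
\]
where only the scenery is random. If the constant of Theorem \ref{subg} is large enough, $2\sqrt p\,D\le\delta x$. Splitting according to the first $u$ for which ${\cal A}_u$ occurs,
\[
P\big(X_t\ge(1+2\delta)x\big)\le(1+2/\delta)\,e^{-(1-3\delta)p}.
\]
This proves point 1 of Theorem \ref{subg}.
\qed

\section{Lower bounds for the RWRS.}\label{lower}
Again $\delta>0$ is small.

\medskip\noindent{\bf Gaussian sceneries.}
For $u\in[0,1]$, let $u'=\delta+(1-3\delta)u$ and $s=(1-3\delta)(1-u)p$. Then $u'p+s=(1-2\delta)p$, and $R_{u'}\ge(1-3\delta)R_u$. A standard Gaussian variable exceeds $\sqrt{2s}$ with probability at least $ce^{-s}/\sqrt p$. So Proposition \ref{silt} gives
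\[
P\Big(X_t\ge(1-\delta)\sqrt{2s}\,\max(\sigma,R_{u'})\Big)\ge\frac c{\sqrt p}\,e^{-(1-2\delta)p}\ge e^{-p}.
\]
The choice $u=0$ gives a level at least $(1-C\delta)G$. A nearly optimal $u$ in (\ref{FR}) gives a level at least $(1-C\delta)F$. This completes the proof of Theorem \ref{main}.

\medskip\noindent{\bf Subgaussian sceneries.}
Since ${\cal J}_{\rm loc}(x)<p$, there is a local profile $v$ such that ${\cal A}=\{\langle\eta,v\rangle\ge x\}$ has probability at least $e^{I(v)-p}$. In particular $I(v)\le p$. For $w\in\ell^1$ and real $s$, we have $E[e^{s\langle\eta,w\rangle}\,|\,{\cal A}]\le e^{p+s^2\|w\|^2/2}$. Consequently,
\[
\big|E[\langle\eta,w\rangle\,|\,{\cal A}]\big|\le\sqrt{2p}\,\|w\|,\qquad E[\langle\eta,w\rangle^2\,|\,{\cal A}]\le Cp\|w\|^2 .
\]
So there is $W\in H$ such that $(W,w)=E[\langle\eta,w\rangle\,|\,{\cal A}]$ and $\|W\|\le\sqrt{2p}$. Moreover $(W,v)\ge x\ge\|W\|\sigma$. By Lemma \ref{steer} and (\ref{rough}), for some $z$,
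\[
\P_z\Big((W,l_t)\ge(1-4\delta)x,\ \|l_t\|\le80\sqrt p\,\sigma\Big)\ge\tfrac12e^{-I(v)-\delta p}.
\]
Fix a path in this event. Given ${\cal A}$, the variable $\langle\eta,l_t\rangle$ has mean at least $(1-4\delta)x$ and second moment at most $Cpx^2$. By Cantelli's inequality, it exceeds $(1-5\delta)x$ with conditional probability at least $c\delta^2/p$. The scenery is stationary, so the starting point is irrelevant, and
\[
P\big(X_t\ge(1-5\delta)x\big)\ge\frac{c\delta^2}p\,e^{-(1+\delta)p}.
\]
This proves point 2 of Theorem \ref{subg}.
\qed

\section{Power-law spectra.}\label{powersec}
We prove Corollary \ref{diagram}. Constants may now depend on $\mu$, and limits are taken with $p\to\infty$ and $\kappa=p/t\to0$.

We use two classical inequalities on $\Z^d$, $d\ge3$. The first is Sobolev's, $\|f\|_{2d/(d-2)}^2\le C{\cal E}(f)$. The second is the Fourier form of the Hardy--Littlewood--Sobolev inequality, $\int|\hat w|^2|\xi|^{2-d}d\xi\le C\|w\|^2_{d/(d-1)}$. For $v=f^2$, H\"older's inequality gives $\|\nabla_jv\|_{d/(d-1)}\le2\|\nabla_jf\|_2\|f\|_{2d/(d-2)}$. Therefore
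\begin{equation}\label{hls}
\int|\hat v(\xi)|^2|\xi|^{4-d}d\xi\le C\,I(v)^2 .
\end{equation}

\medskip\noindent\underline{Case $a\ge4$}.
By (\ref{hls}), $\chi>0$. Clearly $R_u\le up/\chi$. Conversely, a fixed profile, rescaled to have cost $up$, has mass $O(p)=o(t)$. So $R_u\sim up/\chi$, and by (\ref{FR}),
\begin{equation}\label{F1}
F\sim\chi^{-1}(2p/3)^{3/2}.
\end{equation}

\medskip\noindent\underline{Case $a<4$}.
Let $r=\kappa^{-1/2}$. We claim that
\begin{equation}\label{Rlimit}
R^2\sim\Gamma\,t^2r^{-a}.
\end{equation}
Let $v=f^2$, with $|v|\le t$ and $I(v)\le p$, and fix $m\ge1$. By (\ref{hls}), the frequencies $|\xi|>m/r$ contribute at most $Cm^{a-4}t^2r^{-a}$ to $\|v\|^2$. With $m=1$ and $|\hat v|\le t$, this already gives $R^2\le Ct^2r^{-a}$.

Let $f_1$ be obtained by restricting $\hat f$ to $|\xi|\le r^{-1/2}$. Then $\|f-f_1\|_2^2\le Cpr=o(t)$, so $\hat v-\widehat{f_1^2}=o(t)$ uniformly. Extend $f_1$ to $\R^d$ as a band-limited function. This changes neither its $L^2$ norm nor the Fourier transform of its square near $0$. Since $\psi(\xi)\sim|\xi|^2/(2d)$, we have $\|\nabla f_1\|_2^2\le(2d+o(1))p$. Using $g=(r^d/t)^{1/2}f_1(r\,\cdot)$ in the definition of $\Gamma$, we see that the frequencies $|\xi|\le m/r$ contribute at most $(\Gamma+o(1))t^2r^{-a}$. Letting $m\to\infty$ gives the upper bound in (\ref{Rlimit}).

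Conversely, let $g$ be admissible in the definition of $\Gamma$, with $\hat g$ compactly supported. For large $r$, the profile $v(z)=tr^{-d}g(z/r)^2$ has mass at most $t$ and cost at most $p$, and $\hat v(\xi)=t\,\widehat{g^2}(r\xi)$. By Fatou's lemma, such functions $g$ suffice to compute $\Gamma$. This gives the lower bound in (\ref{Rlimit}), and shows that $\Gamma<\infty$.

Applying (\ref{Rlimit}) with $up$ in place of $p$, we find that the supremum in (\ref{FR}) is asymptotically reached at $u=a/(a+2)$, and
\begin{equation}\label{F2}
F^2\sim\frac{4\Gamma}a\,t^{2-a/2}\Big(\frac{ap}{a+2}\Big)^{1+a/2}.
\end{equation}

\medskip\noindent\underline{Comparison of $F$ and $G$}.
\begin{itemize}
\item If $a<2$, then $\sigma^2\asymp t\kappa^{a/2-1}$, so $F^2/G^2\asymp p\to\infty$. Also ${\rm Var}X_t\asymp x_t^2$, and the range in point 1 is empty.
\item If $a=2$, then $\sigma^2\sim ct\log(t/p)$. So $F$ and $G$ cross at $p\asymp\log t$. Below this value, $\sigma^2\sim{\rm Var}X_t$.
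\item If $a>2$, then $\sigma^2\sim{\rm Var}X_t\sim2t\int d\mu/\psi$. The crossing occurs at $p\asymp t^{1-2/a}$ for $a<4$, and at $p\asymp\sqrt t$ for $a\ge4$.
\end{itemize}
For $a\ge2$, the common order of $F$ and $G$ at the crossing is $x_t$.

In each of the three ranges of Corollary \ref{diagram}, let $p_*$ be the announced value of $-\log P(X_t\ge x)$. Then $p_*\to\infty$ and $p_*/t\to0$. At $p=p_*$, one of $F,G$ dominates the other, and it is equivalent to $x$ by (\ref{F1}), (\ref{F2}) or the definition of $G$. Replacing $p_*$ by $(1\pm\delta)p_*$ multiplies the dominant term asymptotically by a positive power of $1\pm\delta$. Theorem \ref{main} at these two values gives, for large $t$,
\[
e^{-(1+\delta)p_*}\le P(X_t\ge x)\le e^{-(1-\delta)p_*}.
\]
As $\delta>0$ is arbitrary, the proof is complete.
\qed

\end{document}
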